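\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\La}{\Lambda}
\newcommand{\m}{\mathfrak m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lemma]{Example}
\newtheoremstyle{para}{2mm}{1mm}{}{}{\bfseries}{}{ }{\thmnumber{#2}.\thmnote{ #3}}
\theoremstyle{para}
\newtheorem{fact}[lemma]{}

\begin{document}

\title[The cohomology ring of a nilpotent thickening]{The cohomology ring of a nilpotent thickening in positive characteristic}
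\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional algebra over an algebraically closed field of positive characteristic. Suppose that $A$ is free over a central local subalgebra $(R,\m)$ and that $A/\m A$ satisfies the finite generation condition (Fg) for Hochschild cohomology. We prove that $A$ satisfies (Fg) if and only if $R$ is a complete intersection. In particular, (Fg) is preserved by one-parameter deformations of any finite order. We also prove an ascent theorem for Noetherian Yoneda rings along normal nilpotent elements. Both theorems are false in characteristic zero. As an application we verify the Etingof--Ostrik conjecture, in positive characteristic, for bosonizations of pre-Nichols algebras of type $A$ and of the restricted super Jordan plane.
\end{abstract}

\keywords{Hochschild cohomology, Yoneda ring, twisted tensor product, Nichols algebra}
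\subjclass[2020]{16E40 (primary), 16E45 and 16T05 (secondary)}
\maketitle

\section{Introduction}

The theory of support varieties over a finite dimensional algebra $A$, as developed in \cite{EHSST}, rests on a finiteness hypothesis known as (Fg). It requires the Hochschild cohomology ring $\HH^*(A)$ to be Noetherian and $\HH^*(A,Y)$ to be a finitely generated module over it, for every finite dimensional bimodule $Y$. The corresponding property of a finite dimensional Hopf algebra is called finite generation of cohomology. It holds for group algebras \cite{Ev} and for all cocommutative Hopf algebras \cite{FS}, and Etingof and Ostrik have conjectured that it always holds \cite{EO}.

Algebras with (Fg) are noncommutative counterparts of complete intersections. In commutative algebra, a flat local extension of a complete intersection is again a complete intersection as soon as its closed fibre is one, see \cite{Av}. This raises the problem of whether finite generation of cohomology ascends from the fibre of a noncommutative flat thickening to the thickening itself. The simplest case is that of an infinitesimal deformation, that is, an algebra which is free over $\ku[z]/(z^2)$. A problem of the same kind, for extensions of Hopf algebras, is studied by Andruskiewitsch and Natale \cite{AN}.

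The difficulty is that the relevant change of rings spectral sequence has infinitely many rows and columns, so there is no evident reason for it to have enough permanent cycles. The ascent results that we know avoid this difficulty through their hypotheses. Bergh and Oppermann \cite{BO} treat tensor products twisted by a bicharacter, where a K\"unneth formula is available. Nguyen, Wang and Witherspoon \cite{NWW} treat filtered algebras and crossed products in positive characteristic, assuming that the spectral sequence collapses. Other results need a Hopf algebra structure of a particular kind, see \cite{AJ,AN,Wi}.

In this paper we solve the problem for central thickenings, with no assumption on the spectral sequence and no comultiplication. Let $A$ be free over a central local subalgebra $(R,\m)$, and let $A/\m A$ satisfy (Fg). Our main result, Theorem \ref{te:central}, states that in positive characteristic $A$ satisfies (Fg) if and only if $R$ is a complete intersection. We then replace central elements by normal ones. Theorem \ref{te:normal} says, roughly, that if $z$ is normal and nilpotent and $A$ is free over $\ku[z]$, then the Yoneda ring of $A$ is Noetherian whenever that of $A/Az$ is. Examples \ref{ex:central} and \ref{ex:normal} show that both theorems fail in characteristic zero.

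The two proofs follow the same plan. We first factor the ring map in question into finitely many extensions of DG algebras $\La\subseteq T$, each of which adjoins one variable. This is Tate's construction \cite{Ta}, in a skew form related to that of Ferraro and Moore \cite{FM}. The algebra $T$ is a twisted tensor product of $\La$ and an algebra of quantum divided powers.

Next we lift the derivative with respect to the new variable to an operator $\nabla$ on a resolution over $T$. Derivatives of this kind go back to Gulliksen \cite{Gu1}, and similar operators are used in \cite{NOY} to lift DG modules. The cochains over $\La$ are the polynomials in $\nabla$ whose coefficients are cochains over $T$. The key point is that, in positive characteristic, infinitely many powers of $\nabla$ have a $T$-linear boundary (Lemma \ref{le:nabla}). This takes the place of Kudo's transgression theorem, which Wilkerson \cite{Wi} combined with the ascending chain condition to produce permanent cycles for graded cocommutative Hopf algebras. We finish with a version of the Hilbert basis theorem for DG modules (Lemma \ref{le:hilbert}).

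As an application we obtain cases of the Etingof--Ostrik conjecture in positive characteristic. Corollary \ref{co:line} shows that finite generation is preserved by extensions, split or not, whose kernel is generated by a nilpotent skew-primitive element spanning an adjoint-stable line. Theorem \ref{te:A} covers the finite dimensional pre-Nichols algebras of type $A$, including those of super type; for characteristic zero see \cite{AAPW,MPSW}. Theorem \ref{te:jordan} covers the restricted super Jordan plane of \cite{AAH}; the restricted Jordan plane was treated in \cite{NW}.

We do not prove the conjecture for all Nichols algebras of diagonal type. Our method requires a supply of normal elements, and we construct these only in the cases just listed.

\section{Preliminaries}

\begin{fact}[Notation.]
Except in Examples \ref{ex:central} and \ref{ex:normal}, $\ku$ is an algebraically closed field of characteristic $p>0$. Modules are left modules unless we say otherwise. Complexes are graded homologically, $|x|$ is the degree of $x$, and $[f,g]=fg-(-1)^{|f||g|}gf$ for homogeneous operators $f$ and $g$. A DG algebra is \emph{connective} if it vanishes in negative degrees.

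If $\zeta\in\ku$ is a root of unity of order $\ell\geq1$ and two operators satisfy $ba=\zeta ab$, then $(a+b)^\ell=a^\ell+b^\ell$ by the quantum binomial formula. Since $a^\ell$ and $b^\ell$ commute, we get
\begin{equation}\label{eq:frobenius}
(a+b)^n=a^n+b^n\qquad\text{for } n=\ell p^r,\ r\geq0.
\end{equation}
\end{fact}

\begin{fact}[Noetherian pairs.]\label{fa:pairs}
Let $\La$ be a connective DG algebra. We regard $H_0(\La)$-modules as DG $\La$-modules concentrated in degree $0$. Let $M$ and $Y$ be two such modules. A \emph{resolution} of $M$ is a quasi-isomorphism $P\to M$, where $P$ is a DG module which is free as a graded module and vanishes in negative degrees. Such a $P$ is semifree, as one sees by filtering it by the degrees of its generators. Hence
\[
\Ext_\La(M,Y)=H\big(\Hom_\La(P,Y)\big)\qquad\text{and}\qquad E_\La(M):=\Ext_\La(M,M)\cong H\big(\End_\La(P)\big).
\]
Here a homogeneous $\La$-linear map satisfies $f(\lambda x)=(-1)^{|f||\lambda|}\lambda f(x)$, and the differential is $Df=df-(-1)^{|f|}fd$. Composition makes $\Ext_\La(M,Y)$ a right module over the Yoneda ring $E_\La(M)$.

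We call $(M,Y)$ a \emph{Noetherian pair over $\La$} if this module is Noetherian. Since the grading is bounded on one side, it is enough to test the chain condition on homogeneous submodules. Note that $(M,M)$ is a Noetherian pair precisely when $E_\La(M)$ is right Noetherian. For fixed $M$, the class of all $Y$ such that $(M,Y)$ is a Noetherian pair is closed under extensions. Finally, if $\La\to H_0(\La)$ is a quasi-isomorphism, then $\La$ and $H_0(\La)$ have equivalent derived categories, and so they have the same Noetherian pairs. For these facts on DG modules see \cite{Ke}.
\end{fact}

\begin{fact}[Finite generation of cohomology.]\label{fa:fg}
Let $A$ be a finite dimensional algebra, and put $A^e=A\ot A^{\op}$ and $S=A/\rad A$. In our terminology, $A$ satisfies (Fg) if and only if $(A,Y)$ is a Noetherian pair over $A^e$ for every finite dimensional bimodule $Y$. We write $E(A)$ for $E_A(S)$.

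A finite dimensional Hopf algebra $H$ has \emph{finitely generated cohomology} if the algebra $\Ext_H(\ku,\ku)$ is finitely generated and $\Ext_H(\ku,Y)$ is a finitely generated module over it, for every finite dimensional $Y$. This is equivalent to $E(H)$ being right Noetherian.

Indeed, if $H$ has finitely generated cohomology, then $E(H)\cong\Ext_H(\ku,\End_\ku(S))$ is a finite module over $\Ext_H(\ku,\ku)$. Conversely, let $E=E(H)$ be right Noetherian and let $e\in E$ be a projection of $S$ onto $\ku$. Every right $eEe$-submodule $U$ of $Ee$ equals $(UE)e$, so $(\ku,S)$ is a Noetherian pair. Hence $(\ku,Y)$ is a Noetherian pair for every simple $Y$, and then for every finite dimensional $Y$. The algebra $\Ext_H(\ku,\ku)$ is connected graded and right Noetherian, so it is finitely generated.
\end{fact}

\begin{fact}[Adjoining a variable.]\label{fa:variable}
Let $\La$ be a connective DG algebra and let $\theta$ be a DG automorphism of $\La$. We fix an integer $m\geq1$, a root of unity $\rho$ and a cycle $w\in\La_{m-1}$ such that
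\begin{equation}\label{eq:w}
\theta(w)=\rho w\qquad\text{and}\qquad w\lambda=(-1)^{(m-1)|\lambda|}\theta(\lambda)w\quad\text{for all homogeneous }\lambda\in\La.
\end{equation}
Put $\zeta=(-1)^m\rho$. We shall work in one of the following two situations:
\begin{itemize}
\item[(i)] $\zeta=-1$, and we set $h=2$;
\item[(ii)] $w^2=0$, and we set $h=\infty$.
\end{itemize}
Let $T$ be the free left $\La$-module on elements $y_n$ of degree $mn$, where $0\leq n<h$. We identify $y_0$ with $1$ and put $y_n=0$ for all other $n$. The rules
\[
y_iy_j=\binom{i+j}{i}_{\!\zeta}\,y_{i+j}\qquad\text{and}\qquad y_n\lambda=(-1)^{mn|\lambda|}\theta^n(\lambda)y_n
\]
make $T$ a twisted tensor product of $\La$ and the algebra spanned by the $y_n$. We define three linear endomorphisms of $T$ by
\begin{align*}
d(\lambda y_n)&=d(\lambda)y_n+(-1)^{|\lambda|}\lambda wy_{n-1},\\
\theta(\lambda y_n)&=\rho^n\theta(\lambda)y_n,\\
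\partial(\lambda y_n)&=(-1)^{m(|\lambda|+n-1)}\lambda y_{n-1}.
\end{align*}
We shall say that $T$ is obtained from $\La$ by \emph{killing} $w$.
\end{fact}

\begin{lemma}\label{le:T}
$T$ is a connective DG algebra containing $\La$, and $\theta$ is a DG automorphism of $T$. Moreover, $\partial d=(-1)^md\partial$, $\partial\theta=\rho\,\theta\partial$ and
\begin{equation}\label{eq:leibniz}
\partial(st)=\partial(s)\theta(t)+(-1)^{m|s|}s\,\partial(t)\qquad\text{for all homogeneous }s,t\in T.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\theta$ is an algebra automorphism, it commutes with $d$, and $\partial\theta=\rho\,\theta\partial$.

The Leibniz rule for $d$ and the rule \eqref{eq:leibniz} hold by definition when the first factor lies in $\La$. It is therefore enough to check them on the products $y_n\lambda$ and $y_iy_j$. Using \eqref{eq:w}, we find that $d(y_n\lambda)$ and $d(y_n)\lambda+(-1)^{mn}y_nd(\lambda)$ are both equal to
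\[
(-1)^{mn|\lambda|}\theta^n(d\lambda)y_n+(-1)^{(mn-1)|\lambda|}\theta^n(\lambda)wy_{n-1}.
\]
Likewise, $\partial(y_n\lambda)$ and $\partial(y_n)\theta(\lambda)$ are both equal to $(-1)^{m(n-1)(|\lambda|+1)}\theta^n(\lambda)y_{n-1}$. Now let $i,j\geq1$ and $n=i+j$. Since $y_iw=\rho^iwy_i$, the two rules for $y_iy_j$ follow, respectively, from the two identities
\[
\binom ni_{\!\zeta}=\binom{n-1}{i-1}_{\!\zeta}+\zeta^i\binom{n-1}{i}_{\!\zeta}=\zeta^j\binom{n-1}{i-1}_{\!\zeta}+\binom{n-1}{i}_{\!\zeta}.
\]
In situation (i) only $i=j=1$ occurs, and all three expressions equal $1+\zeta=0$.

The maps $d^2$ and $\partial d-(-1)^md\partial$ are $\La$-linear, so it remains to evaluate them on the $y_n$. We have $d^2y_n=\pm w^2y_{n-2}=0$, and $\partial dy_n=(-1)^{mn}wy_{n-2}=(-1)^md\partial y_n$.
\end{proof}

\section{The ring \texorpdfstring{$E_\La(M)$}{E(M)}}

We keep the notation of \S\ref{fa:variable}. The goal of this section is to transfer Noetherian pairs from $T$ to $\La$. We fix an $H_0(T)$-module $M$ and a linear bijection $\theta_M:M\to M$ such that $\theta_M(tx)=\theta(t)\theta_M(x)$.

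Let $P=T\ot V$ be the bar resolution of $M$ over $T$. Thus $V=\bigoplus_{n\geq0}(\Sigma T)^{\ot n}\ot M$, where $\Sigma$ raises degrees by one. Applying $\theta$ and $\theta_M$ to the tensor factors, we get a bijective chain map of $P$, which we denote by $\theta$ as well. It preserves $V$ and satisfies $\theta(tx)=\theta(t)\theta(x)$. Since $T$ is free over $\La$, the complex $P$ is also a resolution of $M$ over $\La$. We consider the DG algebras
\[
C=\End_T(P)\ \subseteq\ \cD=\End_\La(P),
\]
whose homology rings are $E_T(M)$ and $E_\La(M)$.

Let $L_s$ denote the action of $s\in T$ on $P$, so that $DL_s=L_{ds}$. We define an operator $\nabla$ of degree $-m$ on $P$ by $\nabla(t\ot v)=\partial(t)\ot\theta(v)$. By Lemma \ref{le:T},
\begin{equation}\label{eq:nabla}
\nabla\theta=\rho\,\theta\nabla\qquad\text{and}\qquad[\nabla,L_s]=L_{\partial s}\,\theta.
\end{equation}
As $\partial$ vanishes on $\La$, the operator $\nabla$ belongs to $\cD$. For homogeneous $c\in C$ we put $\alpha(c)=(-1)^{m|c|}\theta c\theta^{-1}$. This defines an automorphism of the graded algebra $C$ which maps the space of cycles onto itself.

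\begin{lemma}\label{le:nabla}
Let $\ell$ be the order of $\zeta$.
\begin{itemize}
\item[(a)] For every $c\in C$ we have $\nabla c-\alpha(c)\nabla\in C$.
\item[(b)] If $n=1$ or $n=\ell p^r$ with $r\geq0$, then $D(\nabla^n)\in C$.
\end{itemize}
\end{lemma}

\begin{proof}
A homogeneous operator lies in $C$ if and only if its graded commutator with every $L_s$ is zero. For homogeneous $c\in C$, the relation \eqref{eq:nabla} gives
\[
[\nabla c,L_s]=(-1)^{|c||s|}L_{\partial s}\,\theta c\qquad\text{and}\qquad[\alpha(c)\nabla,L_s]=(-1)^{|c|(|s|-m)}L_{\partial s}\,\alpha(c)\theta.
\]
The right-hand sides coincide, which proves (a).

For (b), we claim that
\begin{equation}\label{eq:power}
[\nabla^n,L_s]=L_{\partial^ns}\,\theta^n.
\end{equation}
If $n=1$ this is \eqref{eq:nabla}. To treat $n=\ell p^r$, let $\mu:T\ot P\to P$ be the action, and define operators on $T\ot P$ by
\[
a(s\ot x)=\partial s\ot\theta x\qquad\text{and}\qquad b(s\ot x)=(-1)^{m|s|}s\ot\nabla x.
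\]
By \eqref{eq:nabla} we have $\nabla\mu=\mu(a+b)$ and $ba=(-1)^m\rho\,ab=\zeta ab$. Hence \eqref{eq:frobenius} yields $\nabla^n\mu=\mu(a^n+b^n)$, and this is \eqref{eq:power}.

We now apply $D$ to \eqref{eq:power}. Since $\theta$ is a chain map, we obtain
\[
[D(\nabla^n),L_s]+(-1)^{mn}[\nabla^n,L_{ds}]=L_{d\partial^ns}\,\theta^n.
\]
By \eqref{eq:power} and the relation $(-1)^{mn}\partial^nd=d\partial^n$, the second term on the left equals the right-hand side. Thus $[D(\nabla^n),L_s]=0$ for all $s$.
\end{proof}

Let $Y$ be another $H_0(T)$-module, and put
\[
G=\Hom_T(P,Y)\ \subseteq\ \cN=\Hom_\La(P,Y).
\]
Then $\cN$ is a right DG $\cD$-module and $G$ is a DG $C$-submodule of $\cN$.

\begin{lemma}\label{le:taylor}
Every element of $\cN$ can be written uniquely as a finite sum $\sum_{0\leq i<h}g_i\nabla^i$, with $g_i\in G$.
\end{lemma}

\begin{proof}
A homogeneous element of $G$ is determined by its restriction to $1\ot V$, which is arbitrary. Similarly, a homogeneous element of $\cN$ is determined by its restrictions to the spaces $y_j\ot V$. Only finitely many of these are nonzero, because $Y$ is concentrated in degree $0$ and $y_j\ot V$ lies in degrees at least $mj$. The elements $y_n$ with $n>0$ act on $Y$ by zero. Hence, for $g\in G$, $v\in V$ and $0\leq i,j<h$,
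\[
g\nabla^i(y_j\ot v)=\pm\,\delta_{ij}\,g(1\ot\theta^iv).
\]
Since $\theta$ is bijective on $V$, the lemma follows.
\end{proof}

The next lemma is our form of the Hilbert basis theorem. Its proof uses only the two preceding lemmas.

\begin{lemma}\label{le:hilbert}
If $H(C)$ is right Noetherian and $H(G)$ is a Noetherian $H(C)$-module, then $H(\cN)$ is a Noetherian $H(\cD)$-module.
\end{lemma}

\begin{proof}
All elements and submodules in this proof are homogeneous. Let
\[
F_j\cD=\sum_{i\leq j}C\nabla^i\qquad\text{and}\qquad F_j\cN=\sum_{i\leq j}G\nabla^i.
\]
By Lemma \ref{le:nabla}, for every $c\in C$ the elements $\nabla^jc-\alpha^j(c)\nabla^j$ and $D(\nabla^j)$ belong to $F_{j-1}\cD$. For $j<h$ and $u\in F_j\cN$, let $\kappa_j(u)\in G$ be the coefficient of $\nabla^j$ in $u$. It follows that $F_j\cN$ is a DG $C$-submodule of $\cN$ and that
\[
\kappa_j(Du)=D\kappa_j(u)\qquad\text{and}\qquad\kappa_j(uc)=\kappa_j(u)\,\alpha^j(c).
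\]
Given an $H(\cD)$-submodule $U$ of $H(\cN)$, let $K_j(U)\subseteq H(G)$ be spanned by the classes of the elements $\kappa_j(u)$, where $u$ runs through the cycles in $F_j\cN$ whose class lies in $U$. By the last formula, $K_j(U)$ is an $H(C)$-submodule.

We claim that if $U\subseteq U'$ and $K_j(U)=K_j(U')$ for all $j<h$, then $U=U'$. Let $u'\in F_j\cN$ be a cycle whose class lies in $U'$. There are a cycle $u\in F_j\cN$ with class in $U$ and an element $g\in G$ such that $\kappa_j(u')-\kappa_j(u)=Dg$. Then $u'-u-D(g\nabla^j)$ is a cycle in $F_{j-1}\cN$ whose class lies in $U'$. The claim follows by induction on $j$. If $h=2$, this already proves the lemma.

Let $h=\infty$, and put $n_r=\ell p^r$. By Lemma \ref{le:nabla}(b), the elements $D(\nabla^{n_r})$ are cycles of $C$. Their classes generate a finitely generated right ideal of $H(C)$. So there are an integer $s$, cycles $c_0,\dots,c_{s-1}\in C$ and an element $c\in C$ such that
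\[
D(\nabla^{n_s})=\sum_{r<s}D(\nabla^{n_r})c_r+Dc.
\]
Write $n=n_s$. Then
\[
Z=\nabla^n-\sum_{r<s}\nabla^{n_r}c_r-c
\]
is a cycle of $\cD$, and $Z-\nabla^n\in F_{n-1}\cD$. Consequently $\kappa_{j+n}(uZ)=\kappa_j(u)$ for $u\in F_j\cN$. This shows that $K_j(U)\subseteq K_{j+n}(U)$ for all $j$ and $U$.

Consider now a chain of submodules $U_0\subseteq U_1\subseteq\cdots$ of $H(\cN)$. For each $j<n$, the submodules $K_{j+an}(U_b)$ of $H(G)$ increase with both $a$ and $b$. As $H(G)$ is Noetherian, they are constant for $a\geq a_0$ and $b\geq b_0$, where $a_0$ and $b_0$ can be chosen independently of $j$. The finitely many chains with $j<n$ and $a<a_0$ also become stationary as $b$ grows. Thus there is $b_1$ such that $K_i(U_b)=K_i(U_{b_1})$ for all $i$ and all $b\geq b_1$. By the claim, $U_b=U_{b_1}$ for $b\geq b_1$.
\end{proof}

In the language of \S\ref{fa:pairs}, we have proved the following.

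\begin{theorem}\label{te:step}
Let $T$ be obtained from $\La$ by killing a cycle, as in \S\ref{fa:variable}. Let $M$ and $Y$ be $H_0(T)$-modules, and assume that $M$ admits a $\theta$-semilinear bijection. If $(M,M)$ and $(M,Y)$ are Noetherian pairs over $T$, then they are Noetherian pairs over $\La$.\qed
\end{theorem}

\section{The cohomology ring of a nilpotent thickening}

We begin with central thickenings. Let $A$ be a nonzero finite dimensional algebra which is free over a central local subalgebra $(R,\m)$. We put $\overline A=A/\m A$ and $\Gamma=A\ot_RA^{\op}$. The first step concerns the Hochschild cohomology of $A$ relative to $R$. It involves only finitely many obstructions, and these are removed by the usual device of taking $p$th powers, cf. \cite{NWW}.

\begin{lemma}\label{le:relative}
If $\overline A$ satisfies \textup{(Fg)}, then $(A,Y)$ is a Noetherian pair over $\Gamma$ for every finite dimensional $\Gamma$-module $Y$.
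\end{lemma}

\begin{proof}
Since $A$ is free over $R$, the module $\Ext_\Gamma(A,Y)$ is the cohomology $\HH_R^*(A,Y)$ of the $R$-linear Hochschild complex, with the action given by the cup product. Let $C_i$ be this complex for $Y=A/\m^iA$. It is a DG algebra, and $C_1$ is the Hochschild complex of $\overline A$. The map $C_{i+1}\to C_i$ is surjective. Its kernel is $J=(\m^i/\m^{i+1})\ot C_1$, and $C_{i+1}$ acts on both sides of $J$ through $C_1$.

Let $u\in C_i$ be a cocycle of even degree. Let $v\in C_{i+1}$ be a preimage of $u$, and let $\overline u$ be the image of $u$ in $C_1$. Then $dv$ is a cocycle in $J$, and $d(v^p)=\sum_{a=0}^{p-1}v^a(dv)v^{p-1-a}$. The ring $\HH^*(\overline A)$ is graded commutative, so the class of this sum in $H(J)$ is $p\,[\overline u]^{p-1}[dv]=0$. Hence $u^p$ lifts to a cocycle of $C_{i+1}$. If $\m^{e+1}=0$, we deduce that the image of $\HH_R^*(A,A)\to\HH^*(\overline A)$ contains the $p^e$th power of every homogeneous class of even degree.

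The algebra $\HH^*(\overline A)$ is finitely generated and graded commutative, so it is a finite module over the subalgebra generated by finitely many such powers. Homogeneous preimages of these powers generate a commutative Noetherian subalgebra $F$ of $\HH_R^*(A,A)$. If $\m Y=0$, then $\HH_R^*(A,Y)=\HH^*(\overline A,Y)$ is a finitely generated $F$-module. For general $Y$ we use the finite filtration by the submodules $\m^iY$.
\end{proof}

\begin{theorem}\label{te:central}
Let $A$ be a nonzero finite dimensional algebra which is free over a central local subalgebra $(R,\m)$. Assume that $A/\m A$ satisfies \textup{(Fg)}. Then $A$ satisfies \textup{(Fg)} if and only if $R$ is a complete intersection.
\end{theorem}

\begin{proof}
Suppose that $R=\ku[[t_1,\dots,t_r]]/(f_1,\dots,f_r)$, where $f_1,\dots,f_r$ is a regular sequence. We recall a theorem of Tate \cite[Theorem 4]{Ta}. Let $I\subseteq I'$ be ideals of a commutative Noetherian ring $O$, each generated by a regular sequence. Then $O/I'$ has a DG algebra resolution over $O/I$ which is obtained by adjoining finitely many exterior variables of degree $1$, and then finitely many divided power variables of degree $2$.

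We apply this to $O=R[[t_1,\dots,t_r]]$, with $I=(f_1,\dots,f_r)$ and $I'=(t_1-\overline t_1,\dots,t_r-\overline t_r)$, where $\overline t_i$ is the class of $t_i$ in $R$. The result is a resolution $Q\to R$ over $O/I=R\ot R$.

The algebra $A^e$ is free over its central subalgebra $R\ot R$. Therefore
\[
T=A^e\ot_{R\ot R}Q\longrightarrow A^e\ot_{R\ot R}R=\Gamma
\]
is a quasi-isomorphism of DG algebras. Moreover, $T$ is obtained from $A^e$ by killing finitely many cycles, with $\theta=\id$ and $\rho=1$ at each step. The variables of degree $1$ fall under situation (i) of \S\ref{fa:variable}, and those of degree $2$ under situation (ii).

Let $Y$ be a finite dimensional $\Gamma$-module. By Lemma \ref{le:relative}, $(A,A)$ and $(A,Y)$ are Noetherian pairs over $\Gamma$, and hence over $T$. Repeated use of Theorem \ref{te:step} shows that they are Noetherian pairs over $A^e$. A simple $A^e$-module is annihilated by $\m$ on both sides, so it is a $\Gamma$-module. By induction on length, $(A,Y)$ is a Noetherian pair over $A^e$ for every finite dimensional bimodule $Y$. This is (Fg).

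Conversely, let $A$ satisfy (Fg). Then $E(A)=\HH^*(A,\End_\ku(S))$ has polynomial growth, and so does the minimal projective resolution of $S=A/\rad A$. Over $R$, this is a free resolution of a nonzero direct sum of copies of $\ku$. Thus the Betti numbers of $\ku$ over $R$ are bounded by a polynomial. By a theorem of Gulliksen \cite{Gu2}, a commutative Noetherian local ring with this property is a complete intersection.
\end{proof}

\begin{cor}\label{co:deformation}
If a finite dimensional algebra satisfies \textup{(Fg)}, then so does every flat deformation of it over $\ku[t]/(t^n)$, for every $n\geq1$.\qed
\end{cor}

We now turn to normal elements.

\begin{theorem}\label{te:normal}
Let $A$ be a nonzero algebra, $\sigma$ an automorphism of $A$, $q$ a root of unity and $N\geq2$. Let $z\in A$ satisfy
\begin{equation}\label{eq:normal}
za=\sigma(a)z\ \text{ for all }a\in A,\qquad\sigma(z)=qz,\qquad z^N=0.
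\end{equation}
Assume that $A$ is a free $\ku[t]/(t^N)$-module, where $t$ acts as right multiplication by $z$. Let $M$ and $Y$ be $A/Az$-modules such that $M$ admits a $\sigma$-semilinear bijection. If $(M,M)$ and $(M,Y)$ are Noetherian pairs over $A/Az$, then they are Noetherian pairs over $A$.
\end{theorem}

\begin{proof}
By the freeness assumption, the complex of right multiplications
\begin{equation}\label{eq:periodic}
\cdots\longrightarrow A\xrightarrow{\ z\ }A\xrightarrow{z^{N-1}}A\xrightarrow{\ z\ }A
\end{equation}
is exact in positive degrees and has homology $A/Az$ in degree $0$.

Let $N=2$. We kill $w=z$ as in situation (ii), with $m=1$, $\theta=\sigma$ and $\rho=q$. The resulting DG algebra $T$ has \eqref{eq:periodic} as its underlying complex. Hence $T\to A/Az$ is a quasi-isomorphism, and Theorem \ref{te:step} applies.

Let $N>2$. Then $z^2\neq0$ and $z^2=\sigma(z)z=qz^2$, so $q=1$. We first kill $z$ as in situation (i), with $m=1$ and $\theta=\sigma$. This gives a DG algebra $T'=A\oplus A\varepsilon$ with
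\[
d\varepsilon=z,\qquad\varepsilon^2=0,\qquad\varepsilon a=\sigma(a)\varepsilon,\qquad\sigma(\varepsilon)=\varepsilon.
\]
The element $w=z^{N-1}\varepsilon$ is a cycle of square zero. It satisfies \eqref{eq:w} with $m=2$, $\theta=\sigma^N$ and $\rho=1$. We kill it as in situation (ii), obtaining a DG algebra $T$. For $a\in A$ we have $d(ay_n)=az^{N-1}\varepsilon y_{n-1}$ and $d(a\varepsilon y_n)=azy_n$. So the underlying complex of $T$ is again \eqref{eq:periodic}, and we conclude by applying Theorem \ref{te:step} twice.
\end{proof}

The next two examples show that the assumption on the characteristic cannot be dropped. The first is an infinitesimal version of an example of Schulz \cite{Sc}.

\begin{exa}\label{ex:central}
Let $\ku$ have characteristic zero. We put $R=\ku[z]/(z^2)$, $q=1+z$ and
\[
A=R\langle x,y\rangle/(x^2,\ y^2,\ xy+qyx).
\]
This algebra is free over $R$, with basis $\{1,x,y,yx\}$. Its fibre is an exterior algebra, which satisfies (Fg) by \cite{BO}. We show that $A$ does not.

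For $\lambda\in R$ let $M_\lambda=A/A(x+\lambda y)$. The left annihilator of $x+\lambda y$ is $A(x+q\lambda y)$, so the syzygy $\Omega M_\lambda$ is isomorphic to $M_{q\lambda}$. If $M_\lambda\cong M_\mu$, then $(x+\lambda y)u\in A(x+\mu y)$ for some unit $u$. Comparing the terms which are linear in $x$ and $y$, we get $\lambda=\mu$. Since $q^n=1+nz$, the modules $\Omega^nM_1$ are pairwise non-isomorphic. They are cyclic and have the same dimension.

If $A$ satisfied (Fg), then $\Ext_A(M_1,\ku)$ would be finitely generated over $E_A(M_1)$. Hence some class in $\Ext^n_A(M_1,\ku)$ would have a nonzero product with a class in $\Ext_A^e(M_1,M_1)$, where $e>0$. The latter class would induce a map $\Omega^{n+e}M_1\to\Omega^nM_1$ which is nonzero on the tops. Such a map is bijective, a contradiction.
\end{exa}

\begin{exa}\label{ex:normal}
Let $\ku$ have characteristic zero. Let $A$ be the enveloping algebra of the Lie superalgebra spanned by an even element $x$ and two odd elements $y$ and $z$, whose only nonzero bracket is $[x,y]=z$. Then \eqref{eq:normal} holds with $\sigma$ the parity automorphism, $q=-1$ and $N=2$, and $A$ is free over $\ku[z]/(z^2)$. The quotient $A/Az=\ku[x,y]/(y^2)$ has a Noetherian Yoneda ring $E_{A/Az}(\ku)$.

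On the other hand, $E_A(\ku)$ is the cohomology of the Chevalley--Eilenberg complex. This complex has an exterior generator $\xi$ and two polynomial generators $\eta$ and $\omega$, and its differential is determined by $d(\eta^i\omega^j)=\pm j\,\xi\eta^{i+1}\omega^{j-1}$ and $d\xi=0$. The classes of $\eta^i$ and $\xi\omega^j$ form a basis of $E_A(\ku)$. The latter span an infinite dimensional ideal which is annihilated by all classes of positive degree. So $E_A(\ku)$ is not Noetherian.
\end{exa}

We return to characteristic $p$, and apply Theorem \ref{te:normal} to Hopf algebras. Let $A$ be finite dimensional. An element $z$ as in \eqref{eq:normal} generates a nilpotent ideal, so $S=A/\rad A$ is an $A/Az$-module. Furthermore, $\sigma$ induces a semilinear bijection of $S$. Thus we may always take $M=Y=S$.

\begin{cor}\label{co:line}
Let $H$ be a finite dimensional Hopf algebra. Let $z\neq0$ be a nilpotent element such that $\Delta(z)=z\ot1+g\ot z$ for a group-like element $g$, and such that $\ku z$ is stable under the left adjoint action. If $H/Hz$ has finitely generated cohomology, then so does $H$.
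\end{cor}

\begin{proof}
Let $\chi:H\to\ku$ be the character by which $H$ acts on $\ku z$. Then $az=z\tau(a)$ for all $a\in H$, where $\tau$ is the automorphism $a\mapsto\chi(a_{(1)})a_{(2)}$. As $z$ is nilpotent, $\chi(z)=0$, and so $\tau(z)=\chi(g)z$. Hence \eqref{eq:normal} holds with $\sigma=\tau^{-1}$, $q=\chi(g)^{-1}$ and $N$ the nilpotency index of $z$. A finite dimensional Hopf algebra is free on both sides over each of its one-sided coideal subalgebras \cite{Sk}, and $\ku[z]$ is a left coideal subalgebra. It remains to use Theorem \ref{te:normal} and \S\ref{fa:fg}.
\end{proof}

For Nichols algebras the intermediate quotients are usually not Hopf algebras, and we need a more flexible statement. Let $z_1,\dots,z_s$ be elements of a finite dimensional algebra $A$, and put $A_j=A/(z_1,\dots,z_j)$. We call $z_1,\dots,z_s$ a \emph{normal series with heights} $N_1,\dots,N_s\geq2$ if the following conditions hold:
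\begin{itemize}
\item[(a)] the image of $z_j$ in $A_{j-1}$ satisfies \eqref{eq:normal} with $N=N_j$, for some automorphism of $A_{j-1}$ and some root of unity;
\item[(b)] $\dim A=N_1\cdots N_s\dim A_s$.
\end{itemize}

\begin{prop}\label{pr:series}
If $z_1,\dots,z_s$ is a normal series and $E(A_s)$ is right Noetherian, then $E(A)$ is right Noetherian.
\end{prop}

\begin{proof}
Right multiplication by $z_j$ makes $A_{j-1}$ a $\ku[t]/(t^{N_j})$-module which is generated by $\dim A_j$ elements. Hence $\dim A_{j-1}\leq N_j\dim A_j$, and equality holds if and only if this module is free. By (b), equality holds for every $j$. Now we apply Theorem \ref{te:normal} for $j=s,\dots,1$.
\end{proof}

\begin{fact}[Pre-Nichols algebras of type $A$.]
From now on $G$ denotes a finite group. We fix central elements $g_1,\dots,g_r$ and linear characters $\chi_1,\dots,\chi_r$ of $G$. Let $V$ be the Yetter--Drinfeld module with basis $x_1,\dots,x_r$, where $x_i$ has degree $g_i$ and $G$ acts on it by $\chi_i$. Let $B$ be a finite dimensional quotient of the braided Hopf algebra $T(V)$ by an $\mathbb N^r$-graded Hopf ideal lying in degrees at least $2$. For homogeneous $u,v\in B$, with $u$ of degree $g\in G$, we write $[u,v]_c=uv-(g\cdot v)u$.

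We order words lexicographically, with $x_1<\dots<x_r$ and with a proper prefix smaller than the whole word. To each Lyndon word $u$ one attaches an element $[u]\in B$. Here $[x_i]=x_i$, and $[u]=[[v],[v']]_c$ if $u=vv'$ and $v'$ is the longest proper Lyndon suffix of $u$. The word $u$ is \emph{hard} if $[u]$ is not a linear combination of products of elements $[v]$ with $v>u$. By Kharchenko's PBW theorem \cite{Kh}, which is valid in every characteristic, each hard word $u$ has a height $N_u\geq2$ such that $[u]^{N_u}$ is such a linear combination, and $\dim B=\prod_uN_u$.

We say that $B$ is \emph{of type $A$} if every hard word has the form $x_ix_{i+1}\cdots x_j$. The basic examples are the Nichols algebras of Cartan type $A$ and of super type $A$, with the vertices numbered along the diagram. We put no restriction on the heights. Let $x_{ij}=[x_ix_{i+1}\cdots x_j]$.
\end{fact}

\begin{lemma}\label{le:A}
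Let $B$ be of type $A$.
\begin{itemize}
\item[(a)] If $u=x_i\cdots x_j$ is hard, then $x_{ij}^{N_u}=0$. Otherwise $x_{ij}=0$.
\item[(b)] For all $i\leq j$ and all $k$ there is a root of unity $c_k$ such that $x_{ij}x_k-c_kx_kx_{ij}$ is zero or a scalar multiple of $x_{i-1,j}$ or $x_{i,j+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many Lyndon words of bounded length. So, by descending induction, a product of elements $[v]$ with $v>u$ is a linear combination of products of the same multidegree in which all the words $v>u$ are hard. If $u=x_i\cdots x_j$, then every hard word in the letters $x_i,\dots,x_j$ which involves $x_i$ is a prefix of $u$, and so it is not greater than $u$. This proves (a).

The same reasoning shows that $[u]=0$ for the Lyndon words $x_ix_k$ with $k>i+1$, $x_ix_{i+1}x_{i+1}$ and $x_{i-1}x_ix_{i+1}x_i$. For $u=x_ix_ix_{i+1}$ the only available hard words are $x_ix_{i+1}$ and $x_{i+1}$, and no product of them has the multidegree of $u$. Hence
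\begin{equation}\label{eq:serre}
\begin{gathered}
[x_i,x_k]_c=0\quad(k>i+1),\\
[x_i,x_{i,i+1}]_c=[x_{i,i+1},x_{i+1}]_c=[x_{i-1,i+1},x_i]_c=0.
\end{gathered}
\end{equation}
Expanding both sides shows that $[[u,v]_c,v']_c=[u,[v,v']_c]_c$ whenever $[u,v']_c=0$. With the first relation of \eqref{eq:serre}, this gives by induction
\begin{equation}\label{eq:split}
x_{ij}=[x_{il},x_{l+1,j}]_c\qquad(i\leq l<j).
\end{equation}
In particular, (b) holds for $k=i-1$ and for $k=j+1$.

For the other values of $k$ we show that $x_k$ and $x_{ij}$ commute up to a root of unity. Note that if $x_k$ commutes in this sense with $u$ and $v$, then it does so with $[u,v]_c$. This settles the cases $k<i-1$ and $k>j+1$, and the case $i=k=j$ is trivial. If $i\leq k\leq j$ and $i<j$, put $a=\max(i,k-1)$ and $b=\min(j,k+1)$. By \eqref{eq:split}, $x_{ij}$ is an iterated bracket of $x_{ab}$ and of generators $x_l$ with $|l-k|>1$. By \eqref{eq:serre}, $x_k$ commutes with each of these up to a root of unity.
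\end{proof}

\begin{theorem}\label{te:A}
If $B$ is a finite dimensional pre-Nichols algebra of type $A$, then the bosonization $B\#\ku G$ has finitely generated cohomology.
\end{theorem}

\begin{proof}
We list the nonzero elements $x_{ij}$ in an order in which $j-i$ does not increase. Let $z=x_{ij}$ be one of them, and let $I$ be the ideal of $B\#\ku G$ generated by its predecessors. Put $\chi=\chi_i\cdots\chi_j$, so that $zg=\chi(g)^{-1}gz$ for $g\in G$.

Let $c_1,\dots,c_r$ be the scalars from Lemma \ref{le:A}(b). Since $B$ is $\mathbb N^r$-graded, the formulas $\sigma(x_k)=c_kx_k$ and $\sigma(g)=\chi(g)^{-1}g$ define an automorphism of $B\#\ku G$. It preserves $I$, and $\sigma(z)=c_i\cdots c_j\,z$. By Lemma \ref{le:A}, the relations \eqref{eq:normal} hold modulo $I$, with $N$ the height of $x_i\cdots x_j$.

The quotient by all the $x_{ij}$ is $\ku G$, and $\dim B$ is the product of the heights. Hence our list is a normal series. The Hopf algebra $\ku G$ has finitely generated cohomology \cite{Ev}, so the theorem follows from Proposition \ref{pr:series} and \S\ref{fa:fg}.
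\end{proof}

\begin{fact}[The restricted super Jordan plane.]
Let $p$ be odd. Let $V$ be a Yetter--Drinfeld module over a finite group $G$ which is concentrated in a central degree $g_0$. We assume that $V$ has a basis $\{x_1,x_2\}$ such that
\[
g\cdot x_1=\chi(g)x_1\qquad\text{and}\qquad g\cdot x_2=\chi(g)x_2+\eta(g)x_1
\]
for all $g\in G$, where $\chi(g_0)=-1$ and $\eta(g_0)=1$. In particular, $p$ divides $|G|$ and $V$ is not semisimple. By \cite{AAH}, the Nichols algebra $\mathfrak B(V)$ has dimension $4p^2$. Writing $z=x_2x_1+x_1x_2$, its defining relations are
\[
x_1^2=0,\qquad x_2z-zx_2=x_1z,\qquad z^p=0,\qquad x_2^{2p}=0.
\]
\end{fact}

\begin{theorem}\label{te:jordan}
The Hopf algebra $\mathfrak B(V)\#\ku G$ has finitely generated cohomology.
\end{theorem}

\begin{proof}
An automorphism $\varphi$ of the Yetter--Drinfeld module $V$ and a linear character $\psi$ of $G$ define an algebra automorphism $\sigma_{\varphi,\psi}$ of $\mathfrak B(V)\#\ku G$. It extends $\varphi$ and maps $g$ to $\psi(g)g$.

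Let $\varphi(x_1)=x_1$ and $\varphi(x_2)=x_2-x_1$. We have $zx_1=x_1z$, $zx_2=(x_2-x_1)z$ and $g\cdot z=\chi(g)^2z$. So $z$ satisfies \eqref{eq:normal} with $\sigma=\sigma_{\varphi,\chi^{-2}}$, $q=1$ and $N=p$. Modulo $z$, the element $x_1$ satisfies \eqref{eq:normal} with $\sigma=\sigma_{-\id,\chi^{-1}}$, $q=-1$ and $N=2$. Modulo $x_1$, the element $x_2$ satisfies \eqref{eq:normal} with $\sigma=\sigma_{\id,\chi^{-1}}$, $q=1$ and $N=2p$.

The last quotient is $\ku G$ and the product of the heights is $4p^2$. Hence $z,x_1,x_2$ is a normal series, and we conclude as in the proof of Theorem \ref{te:A}.
\end{proof}

\end{document}
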